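\documentclass[11pt]{article}

\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage{algpseudocode}
\algrenewcommand{\algorithmicrequire}{\textbf{Input:}}
\algrenewcommand{\algorithmicensure}{\textbf{Output:}}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\poly}{poly}
\newcommand{\E}{\mathbb E}
\newcommand{\eu}{\mathrm e}
\newcommand{\eps}{\varepsilon}

\title{The Optimal Ratio for Two-Round Distributed Submodular Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study monotone submodular maximization under a cardinality constraint $k$ in two rounds. The elements are spread over many workers, each worker reports once, and a coordinator chooses the solution. The optimal approximation ratio with polynomially many value queries was known to lie between $0.545$ and $1-1/\eu$. We show that it equals $0.56002\ldots$, and that it equals $2-\sqrt2$ when the coordinator's queries are unlimited.
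In our protocol, each worker computes distributions over greedy blocks from random learning sets. It freezes the marginal values of its elements against these distributions and forwards the elements of large frozen weight. No element is duplicated, and each worker forwards $k\poly(1/\eps)$ elements to come within $\eps$ of the optimal ratio.
The matching lower bounds allow duplication and allow every machine to hold a small constant fraction of the input.
\end{abstract}

\section{Introduction}

Distributed submodular maximization is the task of choosing $k$ valuable elements from a ground set that does not fit on one machine. The basic scheme has two rounds. First the elements are assigned to workers, and each worker forwards a short summary of its part. Then a coordinator chooses a solution from the union of the summaries. Mirzasoleiman et al.~\cite{mksk} proposed this scheme with greedy summaries. When the assignment is random, the summaries are called \emph{randomized composable core-sets}~\cite{mz}.

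Mirrokni and Zadimoghaddam~\cite{mz} obtained the ratio $0.545$ in polynomial time for monotone objectives, sending each element to a large constant number of workers. They also showed that their summaries contain a solution of ratio about $2-\sqrt2\approx0.586$, and that small summaries cannot guarantee more than $1-1/\eu\approx0.632$. Ratio $1/2-\eps$ is achievable with little or no duplication~\cite{benw16,lv}. To our knowledge, these bounds have not been improved. In particular, it was open whether two rounds can match the sequential ratio $1-1/\eu$.

We close both gaps. Let
\[
\rho^*=2-\frac{5+\sqrt{8\eu^2-28\eu+25}}{2\eu}=0.56002\ldots.
\]

\begin{theorem}[Main theorem]\label{thm:main}
Fix $\eps>0$, and consider monotone submodular maximization with $n$ elements and cardinality bound $k$.
\begin{enumerate}[label=(\roman*)]
\item For any number of workers, there is a two-round protocol of ratio $\rho^*-\eps$. Each element goes to one uniformly random worker, each worker forwards $k\poly(1/\eps)$ elements, and each machine makes $O_\eps(k)$ value queries per element that it holds. If the coordinator may search exhaustively, the ratio becomes $2-\sqrt2-\eps$.
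\item There is $\gamma>0$ such that the following holds for all large $k$ and all $n\ge k/\gamma$. A two-round protocol with at most $\eu^{\gamma k}$ workers, in which no machine holds more than $\gamma n$ elements, has ratio at most $2-\sqrt2+\eps$. If its coordinator makes at most $\eu^{\gamma k}$ queries, its ratio is at most $\rho^*+\eps$.
\end{enumerate}
\end{theorem}

With $\lceil\sqrt{n/k}\rceil$ workers, each machine in part (i) holds $O_\eps(\sqrt{nk})$ elements in expectation. Part (ii) puts no limit on duplication, on the computation of the workers, or on the number of extra bits they send. It does assume that the assignment is chosen before the objective is queried, and that a machine queries only elements it holds.

The protocol combines two earlier ideas with a new learning procedure. The first idea is the \emph{frozen weight}, which we take from Joyce's analysis of the submodular matroid secretary problem~\cite{joyce}. It goes back to Ma, Tang, and Wang~\cite{mtw} and Feldman and Zenklusen~\cite{fz}. A random learning set determines a stored solution, and every other element is judged by a fixed marginal value against that solution. Our workers use these weights to decide what to forward. The second idea, from~\cite{mz}, is to split the optimum into a forwarded part $O_2$ and a discarded part $O_1$. The coordinator replaces $O_1$ by part of one summary and then competes with $O_2$ by running greedy.

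The main new step is the choice of the stored object. Joyce~\cite{joyce} improves on a black-box composition by using the exact output distribution of a subroutine to analyze the learned and the selected elements together. We follow the same plan, but we design the distribution. A worker stores a distribution over blocks of elements, and the replacement for $O_1$ is a union of independent draws from it. The value of $O_2$ together with $j$ draws is then concave in $j$, whatever $O_2$ is. This need not hold for the prefixes of a greedy sequence. One application of Jensen's inequality turns this concavity into the ratio $\rho^*$. The hard instance is obtained by making that inequality tight.

\subsection{Related work}

Indyk et al.~\cite{immm} showed that composable core-sets for adversarial partitions cannot give a constant ratio. Random partitions were analyzed in~\cite{mz} and by Barbosa et al.~\cite{benw15}. Kumar et al.~\cite{kmvv} introduced the sample-and-prune method, in which a solution computed on a sample filters the remaining elements. With $O(1/\eps)$ rounds, the ratio $1-1/\eu-\eps$ is achievable~\cite{benw16,lv}, and no better constant is possible with polynomially many queries~\cite{nw}. A recent preprint~\cite{stream} shows that $\Theta(1/\eps)$ passes are necessary and sufficient for this ratio in adversarial streams with small memory.

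Feldman et al.~\cite{fnsz} studied one-way protocols between two players. They proved that $2/3$ is the optimal ratio with unlimited computation and gave a polynomial-time protocol of ratio $0.514$. A similar task, preparing a solution for unknown later elements, arises in consistent submodular maximization~\cite{consistency}. We recall a 2026 preprint that identifies $2-\sqrt2$ as the polynomial-query threshold in that model. We could not verify this reference and do not use it, but its hard instance may resemble our instance for $2-\sqrt2$.

Our learning procedure takes Frank--Wolfe steps on a non-oblivious potential. Such potentials were introduced for submodular maximization by Filmus and Ward~\cite{fw}. Zhang et al.~\cite{zhang} used them with gradient methods, and Buchbinder and Feldman~\cite{bf} made them exactly computable by using a constant number of blocks. Our count of forwarded elements is a leave-one-out argument in the style of the sampling lemma of G\"artner and Welzl~\cite{gw}. Our lower bound hides elements by symmetry, as in Vondr\'ak~\cite{vondrak}.

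\medskip
Section~\ref{sec:prelim} fixes the model and the constants, and Section~\ref{sec:protocol} describes the protocol. Section~\ref{sec:colors} shows that the forwarded elements are few and sufficient. Section~\ref{sec:analysis} proves part (i) of Theorem~\ref{thm:main}, and Section~\ref{sec:lower} proves part (ii). The appendix shows that $\rho^*$ is also the optimal ratio for query-efficient two-player protocols.

\section{Preliminaries}\label{sec:prelim}

\subsection{Submodularity and two-round protocols}

Let $E$ be a set of $n$ labeled elements, and let $f:2^E\to\mathbb R_{\ge0}$ satisfy $f(\varnothing)=0$. Write $S+v=S\cup\{v\}$, $f(S'\mid S)=f(S\cup S')-f(S)$, and $f(v\mid S)=f(\{v\}\mid S)$. We assume that $f$ is \emph{monotone} and \emph{submodular}, meaning that $f(v\mid S)$ is nonnegative and does not increase as $S$ grows. Fix an optimal set $O$ of size at most $k$, and put $\OPT=f(O)$.

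A \emph{two-round protocol} has $m$ workers and a coordinator, who may share randomness. Before any query is made, it chooses sets $E_1,\ldots,E_m\subseteq E$, which may overlap. Worker $i$ \emph{holds} $E_i$ and may query $f$ on subsets of $E_i$. It forwards some of its elements and an arbitrary bit string. The coordinator holds the \emph{pool} $P$ of forwarded elements. It may query $f$ on subsets of $P$, and it outputs a set $S\subseteq P$ with $|S|\le k$. The protocol has \emph{ratio} $\rho$ if $\E[f(S)]\ge\rho\OPT$ for every $f$.

\begin{lemma}[Trimming]\label{lem:trim}
Let $S\subseteq E$.
\begin{enumerate}[label=(\roman*)]
\item If $|S|\le k'$ and $k'\ge k$, then $O(|S|)$ queries find a subset of size at most $k$ and value at least $(k/k')f(S)$.
\item If a random set $S'\subseteq S$ contains each element of $S$ with probability at least $\theta$, then $\E[f(S')]\ge\theta f(S)$.
\end{enumerate}
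\end{lemma}

\begin{proof}
Order $S$, and let $c_v$ be the marginal value of $v$ with respect to its predecessors. These numbers are nonnegative and sum to $f(S)$. By submodularity, $f(S')\ge\sum_{v\in S'}c_v$ for every $S'\subseteq S$. For (i), keep the $\min\{k,|S|\}$ largest terms. For (ii), take expectations.
\end{proof}

\subsection{Greedy rounds}

A \emph{greedy round} on a set $L$ adds to the current solution an element of $L$ with largest marginal value, provided that this value is positive. Ties are broken by label. The \emph{gain} of the round is this marginal value, or zero if nothing is added. For a monotone submodular function, successive gains are nonincreasing. We use the classical guarantee in the following form.

\begin{lemma}[Greedy completion~\cite{nwf}]\label{lem:greedy}
Let $S$ be obtained from $A$ by $t$ greedy rounds for $f$ on $P$. For every $Q\subseteq P$ with $|Q|\le t$,
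\[
f(S)\ge\left(1-\frac1\eu\right)f(A\cup Q)+\frac1\eu f(A).
\]
\end{lemma}

\subsection{The two constants}

We treat both kinds of coordinator with one parameter $q\in\{0,1/\eu\}$. The value $q=1/\eu$ stands for greedy completion and $q=0$ for exhaustive search. Let $T$ be the positive root of
\begin{equation}\label{eq:T}
T^2-2=q\,(2T+3)(T-1),
\qquad\text{and put}\qquad
\rho=\frac{T+2}{2T+3}.
\end{equation}
For $q=0$, we get $T=\sqrt2$ and $\rho=2-\sqrt2$. For $q=1/\eu$, write $\sigma=\sqrt{8\eu^2-28\eu+25}$. Then
\[
T=\frac{1+\sigma}{2(\eu-2)}=2.6650\ldots,
\qquad
\rho=\frac12+\frac{\eu-2}{2(3\eu-5+\sigma)}=\rho^*,
\]
where the last equality uses $(3\eu-5)^2-\sigma^2=\eu(\eu-2)$. In both cases $\sqrt2\le T<3$ and $\rho\le1-q$.

\section{The Two-Round Protocol}\label{sec:protocol}

Each worker first learns a few distributions from random subsets of its part. It then tests all of its elements against them.

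Fix $q$ and an integer $\ell\ge6$, and set
\[
b=\lceil k/\ell\rceil,
\qquad
k'=k+2(b-1)\le(1+2/\ell)k.
\]
A \emph{block} is a set of at most $b$ elements. Since $b\le k$, a union of $i$ blocks has value at most $i\OPT$. A \emph{scale} is an integer $d\in\{1,\ldots,\ell+1\}$. It is a guess for the number of blocks that will replace the discarded part of $O$.

For $t\ge0$, define
\[
a(t)=(T^2-2)\,\mathbf 1\{t\le1\}+\mathbf 1\{t\le T\},
\qquad
\Lambda=\int_0^3a(t)\,dt=(T+2)(T-1).
\]
At scale $d$, put
\[
a_j=\frac1\Lambda\int_{j/d}^{(j+1)/d}a(t)\,dt
\qquad(0\le j<3d).
\]
These coefficients are nonnegative and sum to one. All sums over $j$ below have this range.

Let $\mu$ be a probability distribution over blocks. Write $R_j$ for the union of $j$ independent draws from $\mu$, and let $g_j(\mu)=\E[f(R_j)]$. Define
\begin{equation}\label{eq:Psi}
\Psi_\mu(S)=\sum_ja_j\,\E[f(S\mid R_j)],
\qquad
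\Gamma(\mu)=\sum_ja_j\bigl(g_{j+1}(\mu)-g_j(\mu)\bigr).
\end{equation}
The function $\Psi_\mu$ is monotone and submodular, and $\Psi_\mu(\varnothing)=0$. The number $\Gamma(\mu)$ is the average of $\Psi_\mu$ over a block drawn from $\mu$. Algorithm~\ref{alg:learn} looks for a distribution whose own blocks are, on average, almost as good as a new greedy block. It is deterministic and evaluates all expectations exactly.

\begin{algorithm}[ht]
\caption{Learning a distribution over blocks}\label{alg:learn}
\begin{algorithmic}[1]
\Require A learning set $L$ and a scale $d$.
\Ensure A record $(\mu,B,B^-,\tau)$.
\State Set $\eta=1/(9\ell d^3)$ and $N=9\ell^2d^4$. Let $\mu_1$ be the point mass on the empty block.
\For{$t=1,\ldots,N$}
    \State Starting from $\varnothing$, run $b$ greedy rounds for $\Psi_{\mu_t}$ on $L$. Call the result $B_t$.
    \State Let $\mu_{t+1}$ draw $B_t$ with probability $\eta$, and draw from $\mu_t$ otherwise.
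\EndFor
\State Take the first $t\le N$ that minimizes $\Psi_{\mu_t}(B_t)-\Gamma(\mu_t)$. Set $\mu=\mu_t$ and $B=B_t$.
\State Let $B^-$ be the greedy set just before the last round for $B$, and let $\tau$ be the gain of that round.
\State \Return $(\mu,B,B^-,\tau)$.
\end{algorithmic}
\end{algorithm}

Given a record, the \emph{frozen weight} of an element $v\in E$ is
\begin{equation}\label{eq:frozen}
w_v=\Psi_\mu(v\mid B^-).
\end{equation}
It depends only on $L$, $d$, and $v$. Call $v$ \emph{heavy} for $L$ if $w_v>\tau$ at one or more scales, and \emph{light} otherwise. Let $H(L)$ be the set of heavy elements of $E$. The \emph{trace} $\Tr(L)\subseteq L$ is the union of all blocks $B_t$ over all scales. Its size is at most
\[
K=b\sum_{d=1}^{\ell+1}9\ell^2d^4=O(\ell^7k).
\]

\begin{algorithm}[ht]
\caption{Two-round maximization with frozen weights}\label{alg:main}
\begin{algorithmic}[1]
\Require Ground set $E$, bound $k$, number of workers $m$, parameters $q$ and $\ell$.
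\Ensure A set of at most $k$ elements.
\State Send each element independently to a uniformly random worker.
\For{each worker}
    \State Put each held element independently into one of $\ell$ \emph{groups}, uniformly at random.
    \State For each group $L$, run Algorithm~\ref{alg:learn} at every scale and forward $\Tr(L)$.
    \State Find the held elements that are heavy for at least one of the $\ell$ groups.
    \State Forward these elements if there are at most $\ell^3K$ of them.
\EndFor
\State Worker $1$ also lists the support of $\mu$ at every scale for its first group, denoted $L_0$.
\If{$q=0$}
    \State \Return the best subset of the pool $P$ of size at most $k$.
\EndIf
\For{$A=\varnothing$, and each union $A$ of $d$ listed blocks of scale $d$ with $|A|\le k'$, for all $d$}
    \State Extend $A$ by $k'-|A|$ greedy rounds on $P$, and trim the result by Lemma~\ref{lem:trim}(i).
\EndFor
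\State \Return the best trimmed set.
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:main} is the full protocol. The blocks forming a union $A$ may repeat. A worker can compute the frozen weights of its own elements because $R_j$ and $B^-$ lie in one of its groups. The next lemma links these weights to the learning procedure.

\begin{lemma}\label{lem:stable}
Every element of $L$ is light for $L$. If $v\in H(L)$, then $v\in\Tr(L+v)$.
\end{lemma}

\begin{proof}
The last greedy round for $B$ has gain $\tau=\Psi_\mu(B)-\Psi_\mu(B^-)$. By the greedy rule, $\tau\ge\Psi_\mu(v\mid B^-)$ for all $v\in L$. This proves the first claim.

Suppose $v\notin\Tr(L+v)$. Removing an element that is never chosen does not change any greedy choice. By induction on the rounds, the runs on $L+v$ and on $L$ are identical and return the same records. By the first claim, $v$ is light for $L+v$. Hence it is light for $L$.
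\end{proof}

\section{A Three-Color View of the Partition}\label{sec:colors}

The protocol puts each element independently into one of $m\ell$ groups, each with probability $p=1/(m\ell)$. To study one group $L$, we use three colors, as in~\cite{joyce}.

\par\medskip
\noindent\fbox{\begin{minipage}{\dimexpr\linewidth-2\fboxsep-2\fboxrule\relax}
\textbf{Colors relative to a group $L$.} An element is \emph{learning} if it lies in $L$. It is \emph{tested} if it lies in another group of the same worker, and it is \emph{ignored} otherwise. The colors are independent, with
\[
\Pr[\text{learning}]=p,\qquad\Pr[\text{tested}]=(\ell-1)p,\qquad\Pr[\text{ignored}]=1-\ell p.
\]
\end{minipage}}
\par\medskip

A heavy tested element would have entered the trace if it had been learning. We can therefore charge heavy elements to the trace. Say that a worker \emph{overflows} if it finds more than $\ell^3K$ heavy elements.

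\begin{lemma}[Trace charge]\label{lem:charge}
Fix $o\in E$ and condition on the group that receives it. The worker holding $o$ overflows with probability at most $1/\ell$.
\end{lemma}

\begin{proof}
Fix a group $L$ of this worker and an element $v\ne o$. The set $L'=L\setminus\{v\}$ is independent of the color of $v$. By Lemma~\ref{lem:stable},
\begin{align*}
\Pr[v\text{ is tested and }v\in H(L)]
&=(\ell-1)p\,\Pr[v\in H(L')]\\
&\le(\ell-1)p\,\Pr[v\in\Tr(L'+v)]
=(\ell-1)\Pr[v\in\Tr(L)].
\end{align*}
The sum over $v\ne o$ is at most $(\ell-1)K$. Learning elements are light for $L$. Summing over the $\ell$ groups and counting $o$ separately, the expected number of heavy elements is at most $\ell(\ell-1)K+1\le\ell^2K$. Markov's inequality completes the proof.
\end{proof}

The analysis will use only the records of $L_0$. Other workers do not see these records, but their own groups are good substitutes.

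\begin{lemma}[Coverage]\label{lem:coverage}
For every $o\in E$,
\[
\Pr[o\in H(L_0)\text{ and }o\notin P]\le\frac2\ell.
\]
\end{lemma}

\begin{proof}
Condition on the group that receives $o$. By Lemma~\ref{lem:charge}, it suffices to show that the following event has probability at most $1/\ell$: the element $o$ is heavy for $L_0$ and light for all groups of its own worker.

This event is impossible if worker $1$ holds $o$. Otherwise, let $L_1,\ldots,L_{\ell-1}$ be the groups of the worker holding $o$ that do not contain $o$. The sets $L_0,L_1,\ldots,L_{\ell-1}$ are exchangeable under the conditioning. For $0\le i<\ell$, consider the event that $o$ is heavy for $L_i$ and for none of the other sets in this list. These $\ell$ events are disjoint and equally likely, so each has probability at most $1/\ell$.
\end{proof}

\section{Approximation Analysis}\label{sec:analysis}

Section~\ref{subsec:gap} shows that the learned distribution is close to stationary. Section~\ref{subsec:joint} bounds the optimum jointly in terms of the value of the draws alone and their value together with the forwarded elements. Section~\ref{subsec:ratio} derives the ratio and the query bound.

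\subsection{The learning gap}\label{subsec:gap}

We measure progress by the potential
\[
\Phi(\mu)=\sum_j\frac{a_j}{j+1}\,g_{j+1}(\mu),
\]
which lies in $[0,\OPT]$. To first order, moving mass $\eta$ to a block $B$ raises $\Phi$ by $\eta(\Psi_\mu(B)-\Gamma(\mu))$. This difference therefore cannot stay large for long.

\begin{lemma}[Learning gap]\label{lem:gap}
For every learning set, the record at scale $d$ satisfies
\[
d\,\Psi_\mu(B)\le d\,\Gamma(\mu)+\frac2\ell\OPT.
\]
\end{lemma}

\begin{proof}
Fix an iteration $t$ and an integer $1\le i\le3d$. Put $z=\E[f(R_{i-1}\cup B_t)]$, with draws from $\mu_t$. Then $0\le z\le i\OPT$. Among $i$ draws from $\mu_{t+1}$, keep only the cases in which the option $B_t$ is taken zero times or once. Since $f\ge0$ and $(1-\eta)^{i-1}\ge(1-\eta)^i\ge1-i\eta$,
\[
g_i(\mu_{t+1})\ge(1-i\eta)\,g_i(\mu_t)+i\eta(1-i\eta)z.
\]
It follows that
\[
\frac{g_i(\mu_{t+1})-g_i(\mu_t)}{i}\ge\eta\bigl(z-g_i(\mu_t)\bigr)-9d^2\eta^2\OPT.
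\]
Also $z-g_i(\mu_t)=\E[f(B_t\mid R_{i-1})]-(g_i(\mu_t)-g_{i-1}(\mu_t))$. Multiplying by $a_{i-1}$ and summing over $i$ gives
\[
\Phi(\mu_{t+1})-\Phi(\mu_t)\ge\eta\bigl(\Psi_{\mu_t}(B_t)-\Gamma(\mu_t)\bigr)-9d^2\eta^2\OPT.
\]
The left sides sum to at most $\OPT$ over the $N$ iterations. Hence the smallest gap is at most
\[
\left(\frac1{\eta N}+9d^2\eta\right)\OPT=\frac{2}{\ell d}\OPT.\qedhere
\]
\end{proof}

\subsection{A joint bound on the optimum}\label{subsec:joint}

The next lemma holds for every set $O_2$, even one that depends on the record. Its expectations are only over the draws from $\mu$.

\begin{lemma}[Joint bound]\label{lem:joint}
Fix a learning set $L$ and its record at scale $d$. Let $O_1$ be a nonempty set of light elements with $|O_1|+b-1\le db$, and let $O_2\subseteq E$. Then
\[
(1-q)\,\E[f(R_d\cup O_2)]+q\,\E[f(R_d)]
\ge\rho\left(f(O_1\cup O_2)-\frac2\ell\OPT\right).
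\]
\end{lemma}

\begin{proof}
Write $g_j=g_j(\mu)$ and $h_j=\E[f(R_j\cup O_2)]$. For every outcome of the draws, monotonicity and submodularity give
\[
f(O_1\cup O_2)\le f(R_j\cup O_2)+f(B^-\mid R_j)+\sum_{o\in O_1}f(o\mid R_j\cup B^-).
\]
Take expectations and average with the coefficients $a_j$. The last term becomes $\sum_{o\in O_1}w_o\le|O_1|\tau$. Greedy gains are nonincreasing, so $\tau\le\Psi_\mu(B)/b$. Therefore
\[
\Psi_\mu(B^-)+|O_1|\tau=\Psi_\mu(B)+(|O_1|-1)\tau
\le\frac{|O_1|+b-1}{b}\Psi_\mu(B)\le d\,\Psi_\mu(B).
\]
Put $V=f(O_1\cup O_2)-2\OPT/\ell$. Lemma~\ref{lem:gap} now gives
\begin{equation}\label{eq:discrete}
V\le\sum_ja_jh_j+d\,\Gamma(\mu).
\end{equation}

Let $g$ and $h$ be the piecewise linear functions on $[0,3]$ with $g(j/d)=g_j$ and $h(j/d)=h_j$. Then $g(0)=0$, $g\le h$, and $h$ is nondecreasing. Moreover, $h$ is concave. Indeed, $h_{j+1}-h_j$ is the expected marginal value of a fresh draw with respect to $R_j\cup O_2$, and this does not increase with $j$.

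On the interval $(j/d,(j+1)/d)$, we have $h_j\le h(t)$ and $g'(t)=d(g_{j+1}-g_j)$. Thus~\eqref{eq:discrete} implies
\begin{align*}
\Lambda V
&\le\int_0^3a(t)h(t)\,dt+\int_0^3a(t)g'(t)\,dt\\
&=\int_0^3a(t)h(t)\,dt+(T^2-2)g(1)+g(T)\\
&\le\left(\int_0^3a(t)h(t)\,dt+h(T)\right)+(T^2-2)g(1).
\end{align*}
The expression in parentheses integrates $h$ against the measure with density $a$ plus a unit atom at $T$. This measure has mass $\Lambda+1=T^2+T-1$. Its first moment is
\[
\frac{T^2-2}{2}+\frac{T^2}{2}+T=T^2+T-1,
\]
so its mean is $1$. Jensen's inequality yields
\[
(T+2)(T-1)\,V\le(T^2+T-1)\,h_d+(T^2-2)\,g_d.
\]
The two coefficients on the right sum to $(2T+3)(T-1)$. Divide by this number and apply~\eqref{eq:T}.
\end{proof}

\subsection{Approximation ratio}\label{subsec:ratio}

\begin{theorem}[Approximation ratio]\label{thm:ratio}
For $q\in\{0,1/\eu\}$ and every $\ell\ge6$, the output $S$ of Algorithm~\ref{alg:main} satisfies
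\[
\E[f(S)]\ge\left(1-\frac6\ell\right)\rho\OPT.
\]
In particular, $\ell=\max\{6,\lceil6/\eps\rceil\}$ gives ratio $\rho^*-\eps$ for $q=1/\eu$ and ratio $2-\sqrt2-\eps$ for $q=0$.
\end{theorem}

\begin{proof}
Define
\[
O_1=O\setminus H(L_0),
\qquad
O_2=O\cap H(L_0)\cap P.
\]
By Lemmas~\ref{lem:coverage} and~\ref{lem:trim}(ii),
\begin{equation}\label{eq:kept}
\E[f(O_1\cup O_2)]\ge\left(1-\frac2\ell\right)\OPT.
\end{equation}

Now fix the partition into groups. Suppose first that $O_1\ne\varnothing$, and let $d=\lceil(|O_1|+b-1)/b\rceil$. Since $k\le\ell b$, this is a scale. It satisfies
\[
|O_1|+b-1\le db\le|O_1|+2(b-1).
\]
Lemma~\ref{lem:joint} shows that some outcome $A$ of $R_d$, for the record of $L_0$ at scale $d$, has
\begin{equation}\label{eq:goodA}
(1-q)f(A\cup O_2)+qf(A)\ge\rho\left(f(O_1\cup O_2)-\frac2\ell\OPT\right).
\end{equation}
If $O_1=\varnothing$, then $A=\varnothing$ satisfies~\eqref{eq:goodA} because $1-q\ge\rho$. In both cases, $A\subseteq\Tr(L_0)\subseteq P$ and $|A|+|O_2|\le k'$.

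For $q=1/\eu$, the coordinator tries this set $A$ and runs at least $|O_2|$ greedy rounds from it. By Lemma~\ref{lem:greedy}, the resulting set has value at least the left side of~\eqref{eq:goodA}. For $q=0$, the set $A\cup O_2\subseteq P$ has exactly that value. Both sets have at most $k'$ elements, so Lemma~\ref{lem:trim}(i) gives
\[
f(S)\ge\frac k{k'}\,\rho\left(f(O_1\cup O_2)-\frac2\ell\OPT\right).
\]
Taking expectations and using~\eqref{eq:kept}, we obtain
\[
\E[f(S)]\ge\frac{1-4/\ell}{1+2/\ell}\,\rho\OPT\ge\left(1-\frac6\ell\right)\rho\OPT.\qedhere
\]
\end{proof}

The following bounds complete the proof of Theorem~\ref{thm:main}(i).

\begin{theorem}[Communication and queries]\label{thm:queries}
Each worker forwards $O(\ell^{10}k)$ elements. Worker $i$ makes $2^{O(\ell\log\ell)}k|E_i|$ value queries. For $q=1/\eu$, the coordinator makes $2^{O(\ell\log\ell)}k|P|$ value queries.
\end{theorem}

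\begin{proof}
A worker forwards $\ell$ traces and at most $\ell^3K$ other elements, and $K=O(\ell^7k)$. The extra list sent by worker $1$ has $O(K)$ entries.

Every distribution in Algorithm~\ref{alg:learn} is supported on $O(\ell^6)$ blocks, and at most $3(\ell+1)$ draws are needed. Enumerating the outcomes evaluates $\Psi_\mu$ or $\Gamma$ with $2^{O(\ell\log\ell)}$ queries. A worker needs $\poly(\ell)\,k|E_i|$ such evaluations for its greedy rounds and frozen weights. The coordinator tries $2^{O(\ell\log\ell)}$ sets $A$ and spends $O(k|P|)$ queries on each.
\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}

The hard instance has a small set $U$ of rare elements and a large set of common elements. Each of the two sets hides part of a good solution. The hidden common elements can be recognized only with the help of many rare elements, and no worker holds that many. The coordinator may hold all the rare elements, but by then most hidden common elements have been discarded. The hidden rare elements can be found only with exponentially many queries.

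\subsection{The instance}

Fix $q\in\{0,1/\eu\}$, and let $T$ and $\rho$ be as in~\eqref{eq:T}. Write $t_+=\max\{t,0\}$ and $D=1+T+T^2/2$. For $x\ge0$, define
\[
u(x)=\begin{cases}(1+T-x)/D,&x\le T,\\ \eu^{T-x}/D,&x\ge T,\end{cases}
\qquad
\Delta(x)=\frac{(T-x)_+^2}{2D},
\qquad
G(x)=1-u(x)-\Delta(x).
\]
The functions $u$ and $\Delta$ take values in $[0,1]$ and are nonincreasing, convex, and continuously differentiable. Direct calculation gives $G(0)=0$ and $G'=-u'-\Delta'=u$. Furthermore,
\begin{equation}\label{eq:identity}
u(1)+q\Delta(1)=\frac{T+q(T-1)^2/2}{D}=\frac{T+1}{2T+3}=1-\rho.
\end{equation}
The middle equality follows from~\eqref{eq:T} and the identity
\[
2T(2T+3)+(T^2-2)(T-1)=(T+1)(T^2+2T+2).
\]

Fix a small $\delta\in(0,1/4)$. If $q=0$, set $\lambda=\delta$. If $q=1/\eu$, set
\[
s_0=T-1,\qquad\kappa=\frac{2(\eu+s_0)}{s_0^2}=3.16\ldots,\qquad\lambda=\frac1{1+\kappa}.
\]
Let
\[
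k_1=\lceil(1-\lambda)k\rceil,\qquad k_2=\lceil\lambda k\rceil,\qquad C=\left\lceil\frac{2(1+\ln(1/\delta))}{\delta}\right\rceil.
\]
Choose a uniformly random set $U\subseteq E$ of size $Ck_2$. Given $U$, choose independently a uniformly random $k_2$-subset $W\subseteq U$ and a uniformly random $k_1$-subset $Y\subseteq E\setminus U$. For $S\subseteq E$, put
\[
x=\frac{|S\setminus(U\cup Y)|}{k_1},\qquad
y=\frac{|S\cap Y|}{k_1},\qquad
z=\frac{|S\cap(U\setminus W)|}{k_2},\qquad
w=\frac{|S\cap W|}{k_2}.
\]
Also write $\bar x=x+\min\{y,\delta\}$ and $\bar z=z+\min\{w,\delta\}$. The objective is $f(S)=\Theta(x,y,\pi(S))$, where
\begin{align*}
\pi(S)&=\min\bigl\{1-\delta,\;1-(1-(w-\delta)_+)\,\eu^{-\bar z}\bigr\},\\
\Theta(x,y,\pi)&=G(\bar x)+(y-\delta)_+\,u(\bar x)+\min\{\pi,\delta\}+(\pi-\delta)_+\,\Delta(x+\delta).
\end{align*}
As $\delta\to0$, this tends to $1-(1-y)u(x)-(1-w)\eu^{-z}\Delta(x)$. The terms involving $\delta$ make the hidden elements exactly indistinguishable in small quantities.

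\begin{lemma}\label{lem:submodular}
The function $f$ is monotone and submodular, and $f(\varnothing)=0$.
\end{lemma}

\begin{proof}
The second argument of the minimum defining $\pi$ has partial derivatives $(1-(w-\delta)_+)\eu^{-\bar z}$ in $z$ and $\eu^{-\bar z}$ in $w$. Both are nonnegative and nonincreasing in both variables. Truncation at a constant preserves monotone submodularity, so $\pi$ is a monotone submodular set function with values in $[0,1]$.

We claim that the right partial derivatives of $\Theta$ are nonnegative and nonincreasing in all three variables, for $x\ge0$ and $y,\pi\in[0,1]$. The derivative in $y$ is $u(\bar x)$. The derivative in $\pi$ is $1$ for $\pi<\delta$ and $\Delta(x+\delta)\le1$ for $\pi\ge\delta$. Both have the claimed properties. With $\hat y=(y-\delta)_+$ and $\hat\pi=(\pi-\delta)_+$, the derivative in $x$ is
\begin{align*}
\partial_x\Theta
&=u(\bar x)+\hat y\,u'(\bar x)+\hat\pi\,\Delta'(x+\delta)\\
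&=(1-\hat y)|u'(\bar x)|+(1-\hat\pi)|\Delta'(\bar x)|+\hat\pi\bigl(|\Delta'(\bar x)|-|\Delta'(x+\delta)|\bigr).
\end{align*}
The first line is nonincreasing in $\pi$. In the second line, each term is nonnegative and nonincreasing in $y$, because $|u'|$ and $|\Delta'|$ are nonincreasing and $\bar x\le x+\delta$. The first two terms are also nonincreasing in $x$. So is the third, because $|\Delta'(t)|=(T-t)_+/D$ is convex. This proves the claim.

Adding a new element to $S$ increases exactly one of $x,y,\pi$ by a nonnegative amount. Its marginal value is the integral of the corresponding derivative over this increase. As $S$ grows, the starting point $(x,y,\pi)$ does not decrease and the amount does not increase. Hence the marginal value is nonnegative and nonincreasing. Finally, $\Theta(0,0,0)=0$.
\end{proof}

Write $x'=x+y=|S\setminus U|/k_1$ and $z'=z+w=|S\cap U|/k_2$. These quantities depend on $U$ but not on $Y$ or $W$.

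\begin{lemma}[Hidden sets]\label{lem:hidden}
The instance has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $f(Y\cup W)\ge1-2\delta$.
\item If $y\le\delta$ and $z'\le\delta$, then $f(S)=G(x')+1-\eu^{-z'}$.
\item If $w\le\delta$ or $z'\ge1+\ln(1/\delta)$, then $\pi(S)$ equals $\pi_0(S):=\min\{1-\delta,1-\eu^{-z'}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $S=Y\cup W$, we have $\bar x=\delta$ and $\pi(S)=1-\delta$. Thus
\[
f(S)\ge(1-2\delta)\bigl(G(\delta)+u(\delta)+\Delta(\delta)\bigr)=1-2\delta.
\]
In (ii), we have $w\le\delta$ and $\pi(S)=1-\eu^{-z'}\le\delta$, and the formula follows by substitution. Part (iii) is immediate if $w\le\delta$. If $z'\ge1+\ln(1/\delta)$, then $\bar z\ge z\ge\ln(1/\delta)$, so both functions equal $1-\delta$.
\end{proof}

\begin{lemma}[Value without the hidden sets]\label{lem:value}
Let $|S|\le k$ and $y\le\delta$. If $q=1/\eu$, assume also that $\pi(S)=\pi_0(S)$. Then $f(S)\le\rho+2\delta$.
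\end{lemma}

\begin{proof}
The size bound gives $(1-\lambda)x'+\lambda z'\le1$. Since $y\le\delta$ and $\Delta$ is nonincreasing,
\begin{equation}\label{eq:valuebound}
f(S)\le G(x')+\delta+\pi(S)\Delta(x')=1+\delta-u(x')-(1-\pi(S))\Delta(x').
\end{equation}
If $q=0$, then $x'\le1/(1-\delta)\le1+2\delta$. Since $|u'|\le1/D\le1/2$, identity~\eqref{eq:identity} gives $u(x')\ge1-\rho-\delta$. This proves the claim for $q=0$.

Let $q=1/\eu$. Then $1-\pi(S)\ge\eu^{-z'}$, so it suffices to show that
\[
u(x')+\eu^{-z'}\Delta(x')\ge1-\rho.
\]
The left side is nonincreasing in $z'$. We may therefore assume that the budget is tight, that is, $z'=1+\kappa(1-x')$. Note that $x'\le1+1/\kappa<T$. In terms of $s=T-x'\ge s_0-1/\kappa$, the left side equals $\varphi(s)/D$, where
\[
\varphi(s)=1+s+\frac{s^2}{2}\,\eu^{-1-\kappa(s-s_0)}.
\]
The choice of $\kappa$ gives $\varphi'(s_0)=1+(s_0-\kappa s_0^2/2)/\eu=0$. The sign of $\varphi''(s)$ is that of $\kappa^2s^2-4\kappa s+2$. This is positive throughout the range, since
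\[
\kappa s\ge\kappa s_0-1=1+\frac{2\eu}{s_0}>4.
\]
Thus $\varphi$ is minimized at $s_0$. By~\eqref{eq:identity}, $\varphi(s_0)/D=1-\rho$.
\end{proof}

\subsection{Protocols cannot find the hidden sets}

We use the following consequence of Hoeffding's comparison between sampling with and without replacement~\cite{hoeffding}, combined with the Chernoff bound. A hypergeometric variable with mean at most $\nu$ exceeds $2\nu$ with probability at most $\eu^{-\nu/3}$.

The next theorem implies Theorem~\ref{thm:main}(ii). It lets the assignment violate the memory bound with small probability, so it covers independent random assignments too.

\begin{theorem}[Lower bound]\label{thm:lower}
For every $\eps>0$, there are $\gamma>0$ and $k_0$ such that the following holds for $k\ge k_0$ and $n\ge k/\gamma$. Consider a two-round protocol with $m\le\eu^{\gamma k}$ and $|P|\le\gamma n$, in which $\max_i|E_i|\le\gamma n$ with probability at least $1-\gamma$. Its ratio is at most $2-\sqrt2+\eps$. If the coordinator makes at most $\eu^{\gamma k}$ queries, its ratio is at most $\rho^*+\eps$.
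\end{theorem}

\begin{proof}
Use the random instance with $q=0$ for the first claim and with $q=1/\eu$ for the second. Let
\[
\gamma=\min\left\{\frac{\delta}{4C},\frac{\delta\lambda}{12}\right\}.
\]
Then $|U|\le n/2$ and $k_1\le n/2$, so the instance is well defined. Fix the randomness of the protocol, and suppose that all $|E_i|\le\gamma n$.

Consider an \emph{idealized run}. Each query $S$ of a worker is answered by $G(x')+1-\eu^{-z'}$. Each query of the coordinator is answered by $\Theta(x,y,\pi_0(S))$ if $q=1/\eu$, and truthfully if $q=0$. If this run would violate a rule or a resource bound of the protocol, we stop it and output $\varnothing$. If this happens before the pool is delivered, we also set $P=\varnothing$. In the idealized run, the pool depends only on $U$. For $q=1/\eu$, the coordinator's queries and output depend only on $(U,Y)$.

We require the following conditions in the idealized run.
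\begin{enumerate}[label=(\alph*)]
\item Each $E_i$ contains at most $\delta k_2$ elements of $U$. The mean of this count is at most $\gamma Ck_2\le\delta k_2/2$.
\item Each of $E_1,\ldots,E_m,P$ contains at most $\delta k_1$ elements of $Y$. Given $U$, these sets are fixed, and the mean is at most $\gamma n\cdot k_1/(n/2)\le\delta k_1/2$.
\item If $q=1/\eu$, each query or output of the coordinator with $z'<1+\ln(1/\delta)$ contains at most $\delta k_2$ elements of $W$. Given $(U,Y)$, these sets are fixed, and the mean is at most $(1+\ln(1/\delta))k_2/C\le\delta k_2/2$.
\end{enumerate}
Each count is hypergeometric, and $k_1,k_2\ge\lambda k$. Each condition therefore fails for a given set with probability at most $\eu^{-\delta\lambda k/6}\le\eu^{-2\gamma k}$. There are at most $5\eu^{\gamma k}$ counts in total. For large $k$, all conditions hold with probability at least $1-\delta$.

Suppose that they hold. By (a), (b), and Lemma~\ref{lem:hidden}(ii), all answers to the workers are correct. By (c) and Lemma~\ref{lem:hidden}(iii), all answers to the coordinator are correct. The real run thus coincides with the idealized run. Its output $S\subseteq P$ has $y\le\delta$, and it has $\pi(S)=\pi_0(S)$ when $q=1/\eu$. Lemma~\ref{lem:value} gives $f(S)\le\rho+2\delta$.

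All instances in the family differ only by relabeling, so they have the same optimum. Since $|Y\cup W|\le k+1$, Lemmas~\ref{lem:hidden}(i) and~\ref{lem:trim}(i) give
\[
\OPT\ge\frac{k}{k+1}(1-2\delta)\ge1-3\delta
\]
for $k\ge1/\delta$. The memory bound fails with probability at most $\gamma\le\delta$, and $f(S)\le\OPT$ always. Averaging over the instance and the protocol,
\[
\frac{\E[f(S)]}{\OPT}\le\frac{\rho+2\delta}{1-3\delta}+2\delta.
\]
For small $\delta$, this is at most $\rho+\eps$. Some fixed instance satisfies the same bound.
\end{proof}

\section{Conclusion}

Two rounds give ratio exactly $\rho^*$ with polynomially many queries and exactly $2-\sqrt2$ with an unrestricted coordinator. Neither duplication nor much larger summaries improve these constants. Our query bound has an exponential factor in $1/\eps$ because all expectations are computed exactly, and we have not tried to reduce it.

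We do not know the optimal ratio for three rounds. The two-round ratio for matroid constraints is also left open. Our proof needs only to guess how many elements of the optimum are discarded, whereas under a matroid it also matters which elements they are.

\paragraph{AI statement.}
This paper was produced by an AI system and has not been checked by a human referee. The only outside results used in the proofs are Lemma~\ref{lem:greedy} and the tail bound stated before Theorem~\ref{thm:lower}.

\clearpage
\appendix
\begin{center}
\section*{Appendix}
\end{center}
\section{Guarantees for Two-Player Protocols}\label{app:two}

In the two-player problem, an adversary splits $E$ between Alice and Bob. Alice queries subsets of her part and sends Bob some of her elements and a bit string. Bob queries subsets of the elements he holds or has received, and outputs at most $k$ of them. This is the version of the model of~\cite{fnsz} in which elements must be forwarded before they can be queried or selected. With unlimited computation, ratio $2/3$ is achievable~\cite{fnsz}. With polynomially many queries, the optimal ratio is again $\rho^*$.

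\begin{theorem}[Two-player guarantee]\label{thm:two-upper}
For every $\eps>0$, there is a deterministic two-player protocol of ratio $\rho^*-\eps$ that forwards $k\poly(1/\eps)$ elements and makes $O_\eps(nk)$ queries. If Bob's queries are unlimited, the ratio becomes $2-\sqrt2-\eps$.
\end{theorem}

\begin{proof}
Let $L_0$ be Alice's entire part. She runs Algorithm~\ref{alg:learn} on $L_0$ at every scale and sends $\Tr(L_0)$ with the supports of the learned distributions. Bob acts as the coordinator of Algorithm~\ref{alg:main}, with $P=\Tr(L_0)\cup(E\setminus L_0)$.

Set $O_1=O\cap L_0$ and $O_2=O\setminus L_0$. By Lemma~\ref{lem:stable}, all elements of $O_1$ are light. Also $O_2\subseteq P$ and $f(O_1\cup O_2)=\OPT$. The part of the proof of Theorem~\ref{thm:ratio} that follows~\eqref{eq:kept} applies unchanged. The resource bounds follow as in Theorem~\ref{thm:queries}.
\end{proof}

\begin{theorem}[Two-player lower bound]\label{thm:two-lower}
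For every $\eps>0$, there are $\gamma>0$ and $k_0$ such that the following holds for $k\ge k_0$ and $n\ge k/\gamma$. If Alice makes at most $\eu^{\gamma k}$ queries and forwards at most $\gamma n$ elements, the ratio of a randomized two-player protocol is at most $2-\sqrt2+\eps$. If Bob also makes at most $\eu^{\gamma k}$ queries, it is at most $\rho^*+\eps$.
\end{theorem}

\begin{proof}
Take the random instance of Section~\ref{sec:lower}, with $q=0$ and $q=1/\eu$ for the two claims respectively. Replace its objective by the monotone submodular function $\tilde f=\min\{f,1-2\delta\}$. Give $E\setminus U$ to Alice and $U$ to Bob. Lemmas~\ref{lem:hidden}(i) and~\ref{lem:value} remain true for $\tilde f$.

Since $G(x)\to1$ as $x\to\infty$, there is $x_*\ge0$ with $G(x_*)\ge1-2\delta$. Choose $\gamma$ as in Theorem~\ref{thm:lower}, and decrease it if necessary so that $\gamma\le\delta/(4(x_*+1))$. In the idealized run, answer each query $S$ of Alice by
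\[
\min\{G(|S|/k_1),\,1-2\delta\}.
\]
Answer Bob as the coordinator was answered before, truncated at $1-2\delta$. Alice's queries and forwarded set then depend only on $U$.

If $|S|\ge(x_*+1)k_1$, then $x\ge x_*$ and $f(S)\ge G(x)\ge1-2\delta$, so the answer to Alice is correct. For a smaller query, the mean of $|S\cap Y|$ is at most
\[
\frac{(x_*+1)k_1^2}{n/2}\le2\gamma(x_*+1)k_1\le\frac{\delta k_1}{2}.
\]
With probability at least $1-\eu^{-2\gamma k}$, such a query has $y\le\delta$, and its answer is correct by Lemma~\ref{lem:hidden}(ii).

Condition (b) in the proof of Theorem~\ref{thm:lower} applies to the forwarded set, which contains every element of $Y$ available to Bob. Condition (c) applies to Bob's queries and output. There are again at most $5\eu^{\gamma k}$ counts. Hence, for large $k$, with probability at least $1-\delta$ the two runs coincide and the output has value at most $\rho+2\delta$. Since $\OPT\ge1-3\delta$, the claim follows for small $\delta$.
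\end{proof}

\end{document}
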